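\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BD}{\mathbb{D}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
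\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\yo}{\mathsf{y}}
\DeclareMathOperator{\rmod}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\obj}{obj}

\begin{document}

\title[The index with respect to a subgroup]{The index with respect to a subgroup and the freeness of relative Grothendieck rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Reiner attached to a subgroup $H$ of a finite group $G$ a relative Grothendieck ring $a(G,H)$, which lies between the Green ring and the ring of Brauer characters. The question whether its additive group is always free goes back to their work of 1969. We prove that it is, for all $G$ and $H$ and over every field.

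We regard the class of a module in $a(G,H)$ as its index, in the sense of J{\o}rgensen and Shah, with respect to the subcategory of relatively $H$-projective modules. Shrinking this subcategory by one vertex at a time gives a chain of surjections between relative Grothendieck groups. We control their kernels using the Green correspondence and higher $K$-theory.

We also show that two modules have the same class in $a(G,H)$ if and only if their restrictions to certain explicit subgroups are isomorphic. Over an algebraically closed field we compute all the higher relative $K$-groups in terms of those of the field.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two rings have long been used to organise the representations of a finite group $G$ over a field $k$ of characteristic $p>0$. The Grothendieck ring of $kG$ records the composition factors of a module and is described by Brauer characters. The representation ring $a(G)$, studied by Green \cite{Green62}, records its indecomposable summands. Lam--Reiner \cite{LR69a} introduced a ring between these two for each subgroup $H\leq G$. Call a short exact sequence of finite-dimensional $kG$-modules \emph{$H$-split} if its restriction to $H$ splits. The \emph{relative Grothendieck ring} is
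\[
a(G,H)\coloneqq a(G)\big/\big\langle\, [A]-[B]+[C] \bigm| 0\to A\to B\to C\to 0 \text{ is $H$-split}\,\big\rangle .
\]
Thus $a(G,1)$ is the Grothendieck ring and $a(G,G)=a(G)$. The role of the projective modules is taken by the \emph{$H$-projective} modules, that is, the direct summands of modules induced from $H$. The natural map from their split Grothendieck group to $a(G,H)$ is the \emph{Cartan map}.

Much of Brauer's theory has been carried over to this setting. For example:
\begin{itemize}[leftmargin=20pt]
\item Lam--Reiner \cite{LR69a}, \cite{LR69b}, \cite{LR69c}, \cite{LR70} and Lam--Reiner--Wigner \cite{LRW} obtained freeness, finite generation and restriction theorems in a range of cases, under hypotheses such as $H$ being normal or cyclic;
\item Dress \cite{Dress69}, \cite{Dress75} proved induction theorems for arbitrary $H$, and showed that the Cartan map becomes an isomorphism once $p$ is inverted; and
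\item Dress--Kuku \cite{DK} extended the last result to higher $K$-groups.
\end{itemize}
See also \cite{BP} and \cite[Ch.~5]{Benson}.

The groups $a(G,1)$ and $a(G,G)$ are free abelian, by the theorems of Jordan--H\"older and Krull--Schmidt. Neither theorem applies to the subgroups in between, and this leaves a basic question, which goes back to the papers of Lam--Reiner: \emph{is $a(G,H)$ always a free abelian group?} By Dress's theorem its torsion subgroup is a $p$-group. To our knowledge, this has remained the best result for arbitrary $H$.

Our approach comes from cluster theory. Building on work of Padrol--Palu--Pilaud--Plamondon \cite{PPPP}, J{\o}rgensen--Shah \cite{JS} defined the \emph{index} of an object in a triangulated category $\CC$ with respect to a contravariantly finite, rigid subcategory $\CX$. It is the class of the object in the Grothendieck group of the relative structure $\BE_\CX$ that makes $\CX$ projective. Two of their results guide us. First, the index is additive up to an error term, which is given by a homomorphism $\theta_\CX$ defined on $K_0(\rmod\CX)$; see \cite[Thm.~A]{JS}. Second, for nested subcategories $\CX\subseteq\CT$ there is a surjection
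\begin{equation}\label{eqn:intro-pi}
K_0(\CC,\BE_\CT)\longrightarrow K_0(\CC,\BE_\CX),
\end{equation}
and its kernel is generated by the error terms of the functors on $\CT$ that vanish on $\CX$; see \cite[Prop.~4.4]{JS}.

Now let $\CC=\rmod kG$ and let $\CT$ consist of the $H$-projective modules. Then $a(G,H)=K_0(\CC,\BE_\CT)$, so the class of a module in $a(G,H)$ is an index. The subcategory $\CT$ is seldom rigid, but both results have counterparts in module categories that do not need rigidity. Removing the vertices of the modules in $\CT$, one conjugacy class at a time, produces a finite chain of surjections \eqref{eqn:intro-pi}. By studying their kernels we answer the question.

\begin{thmx}[=Theorem~\ref{thm:free}]\label{thmx:free}
For every finite group $G$, every subgroup $H\leq G$ and every field $k$ of characteristic $p$, the abelian group $a(G,H)$ is free.
\end{thmx}

In characteristic zero every sequence splits, so there is nothing to prove. Theorem~\ref{thm:free} also allows several subgroups in place of $H$, and it decomposes $a(G,H)$ into summands determined by the normalisers of $p$-subgroups. The same proof decides when two modules have equal index.

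\begin{thmx}[=Theorem~\ref{thm:criterion}]\label{thmx:criterion}
For $M,M'\in\rmod kG$, the following are equivalent.
\begin{enumerate}[\textup{(\roman*)}]
\item $[M]=[M']$ in $a(G,H)$.
\item $X\otimes_kM\cong X\otimes_kM'$ for every $H$-projective module $X$.
\item $\dim_k\Hom_{kG}(X,M)=\dim_k\Hom_{kG}(X,M')$ for every $H$-projective module $X$.
\item $\Res_LM\cong\Res_LM'$ whenever $L\leq G$ has a normal Sylow $p$-subgroup $Q$, such that $L/Q$ is cyclic and $Q$ is conjugate to a subgroup of $H$.
\end{enumerate}
\end{thmx}

For $H=1$ this is the classical fact that Brauer characters determine composition factors. In general, the induction theory of Conlon \cite{Conlon} and Dress leads from (iv) to the conclusion that $[M]-[M']$ is a torsion element. What is new is that this element vanishes. It follows that restriction $a(G,H)\to a(H)$ is injective for every subgroup $H$ of a $p$-group $G$, and that the cokernel of the Cartan map is always annihilated by the order of a Sylow $p$-subgroup of $G$; see Corollaries~\ref{cor:restriction} and~\ref{cor:cartan}.

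Generators for the kernel of \eqref{eqn:intro-pi} do not suffice to exclude torsion. We need the error term to be \emph{injective} on the Grothendieck group of the functors vanishing on $\CX$. The Green correspondence moves this problem to the normaliser of a vertex $Q$. There it becomes a statement about $K_1$ relative to the proper subgroups of $Q$, and these need not be normal. Proving that statement in the same way requires one about $K_2$, and so on. We therefore carry all the $K$-groups through the induction, by means of a property that we call \emph{cellularity} (Definition~\ref{def:cellular}). Over an algebraically closed field it yields the following.

\begin{thmx}[=Theorem~\ref{thm:higher}]\label{thmx:higher}
Suppose $k$ is algebraically closed. For each $n\geq0$, the $n$th $K$-group of $\rmod kG$, equipped with the $H$-split exact sequences, is isomorphic to $a(G,H)\otimes_\BZ K_n(k)$.
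\end{thmx}

Apart from the viewpoint of \cite{JS}, the proof borrows Quillen's theorems on exact categories \cite{Quillen}, the categorical form of the Green correspondence \cite{Green72}, and the construction with which Iyama proved that representation dimension is finite \cite{Iyama}. The idea of comparing the $K$-theory of two exact structures by localising a functor category is due to Auslander; see Sherman \cite{Sherman}. For the index without rigidity see Fedele--J{\o}rgensen--Shah \cite{FJS}, and for its connection with resolution theorems see Ogawa--Shah \cite{OS}.

Section~\ref{sec:background} fixes notation and gathers the known results that we use. Section~\ref{sec:index} sets up the index and its error term in a module category. Section~\ref{sec:understanding} introduces cellularity, establishes it for a normal subgroup and then in general, and deduces Theorems~\ref{thmx:free}--\ref{thmx:higher}. It closes with an example showing that Theorem~\ref{thmx:free} fails for lattices over a complete discrete valuation ring.

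\section{Background}
\label{sec:background}

Subsection~\ref{subsec:conventions} contains our conventions. Subsections~\ref{subsec:relative} and~\ref{subsec:iyama} give the input from representation theory, and Subsection~\ref{subsec:K} gives the input from $K$-theory. Nothing in this section is new, but we include proofs where we need a result in a particular form.

\subsection{Conventions and notation}
\label{subsec:conventions}

Let $k$ be a field.

\begin{enumerate}[label=(\roman*)]
\item Algebras and modules are finite-dimensional over $k$, and $\rmod\Lambda$ is the category of left modules over an algebra $\Lambda$. Exact and abelian categories are skeletally small and $k$-linear, and functors between them are $k$-linear. The admissible short exact sequences of an exact category are called \emph{conflations}.

\item An \emph{additive subcategory} is full and closed under isomorphisms, finite direct sums and direct summands. The smallest one containing $X$ is $\add X$. If $\CX\subseteq\CT$ are additive subcategories of $\rmod\Lambda$, then $\CT/[\CX]$ is the quotient of $\CT$ by the morphisms that factor through an object of $\CX$. It is a Krull--Schmidt category, so its idempotents split.

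\item Let $\CX\subseteq\rmod\Lambda$ be an additive subcategory. A \emph{right $\CX$-approximation} of $M$ is a morphism $X\to M$ with $X\in\CX$, through which every morphism from an object of $\CX$ to $M$ factors. If every module has one, then $\CX$ is \emph{contravariantly finite}.

We write $\rmod\CX$ for the category of contravariant functors $F$ from $\CX$ to vector spaces that admit an exact sequence $\CX(-,X_1)\to\CX(-,X_0)\to F\to0$. If $\CX$ is contravariantly finite, then it has weak kernels. Hence $\rmod\CX$ is abelian, with kernels and cokernels computed objectwise; see \cite[Sec.~III.2]{Auslander}. In this case we have a left exact functor and a homomorphism
\begin{align*}
\yo_\CX&\colon\rmod\Lambda\to\rmod\CX, & M&\mapsto\Hom_\Lambda(-,M)|_\CX,\\
\dim_\CX&\colon K_0(\rmod\CX)\to\BZ^{\obj\CX}, & [F]&\mapsto(\dim_kF(X))_X .
\end{align*}

\item We denote by $\BE_\CX$ the class of short exact sequences in $\rmod\Lambda$ that remain exact under $\Hom_\Lambda(X,-)$ for all $X\in\CX$. These are the conflations of an exact category $(\rmod\Lambda,\BE_\CX)$; see \cite{AS}.
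\end{enumerate}

\subsection{Relative projectivity in group algebras}
\label{subsec:relative}

A general reference for this subsection is \cite[Chs.~3 and~5]{Benson}.

\begin{setup}\label{setup:group}
Suppose $k$ has characteristic $p>0$. Let $G$ be a finite group and let $\CF$ be a \emph{family} in $G$. By this we mean a possibly empty set of $p$-subgroups that is closed under conjugation and under taking subgroups.
\end{setup}

Let $\CX(G,\CF)$ be the smallest additive subcategory of $\rmod kG$ containing $\Ind_Q^GU$ for all $Q\in\CF$ and $U\in\rmod kQ$. In particular, $\CX(G,\varnothing)=0$. We will use the following facts.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R:approx} By adjunction, the counits give a right $\CX(G,\CF)$-approximation
\[
\bigoplus_{Q\in\CF}\Ind_Q^G\Res_QM\to M
\]
of any module $M$. So $\CX(G,\CF)$ is contravariantly finite. It contains $kG$ if $\CF\neq\varnothing$.

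\item\label{R:mackey} By the Mackey formula, restriction to $L\leq G$ sends $\CX(G,\CF)$ into $\CX(L,\CF|_L)$, where $\CF|_L$ consists of the members of $\CF$ contained in $L$. Consequently, any morphism $X_1\to X_2$ with $X_i\in\CX(G,\CF_i)$ factors through an object of $\CX(G,\CF_1\cap\CF_2)$, namely through $\bigoplus_{Q\in\CF_1}\Ind_Q^G\Res_QX_2$.

\item\label{R:tensor} By adjunction, a short exact sequence belongs to $\BE_{\CX(G,\CF)}$ if and only if it splits on every $Q\in\CF$. We then call it \emph{$\CF$-split}. This property survives tensoring with any module. The category $\CX(G,\CF)$ is closed under $k$-duals and under tensoring with any module. It follows that tensoring an $\CF$-split sequence with an object of $\CX(G,\CF)$ gives a split sequence.

\item\label{R:sylow} If $Q$ is a Sylow $p$-subgroup of $L$, then every $kL$-module is $Q$-projective, and every $Q$-split sequence of $kL$-modules splits.

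\item\label{R:artin} There are integers $m>0$ and $c_L$ such that $m[k]=\sum_Lc_L[k[G/L]]$ in $a(G,1)$, where $L$ runs over the cyclic $p'$-subgroups of $G$ up to conjugacy. Indeed, the matrix of fixed point numbers $|(G/L)^{L'}|$, indexed by these subgroups, is triangular with non-zero diagonal. So $m$ and the $c_L$ can be chosen such that the two sides have the same Brauer character.
\end{enumerate}

For $\CF\neq\varnothing$ we put
\[
a(G,\CF)\coloneqq K_0(\rmod kG,\BE_{\CX(G,\CF)}),
\]
which is a quotient ring of $a(G)$ by \ref{R:tensor}. We set $a(G,\varnothing)\coloneqq0$. Given $H\leq G$, let $\CF_H$ be the family of $p$-subgroups that are conjugate to a subgroup of $H$. By \ref{R:sylow}, the category $\CX(G,\CF_H)$ consists of the $H$-projective modules, the $\CF_H$-split sequences are the $H$-split ones, and
\begin{equation}\label{eqn:H-to-F}
a(G,H)=a(G,\CF_H).
\end{equation}

The next lemma is a version of the categorical Green correspondence \cite{Green72}.

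\begin{lem}\label{lem:green}
Let $Q$ be a maximal member of $\CF$, and let $\CF'$ be the family obtained from $\CF$ by deleting the conjugates of $Q$. Put $N=N_G(Q)$. Let $\CQ$ and $\CQ'$ be the families in $N$ consisting of all subgroups of $Q$ and of all proper subgroups of $Q$, respectively. Then $\Ind=\Ind_N^G$ induces an equivalence
\[
\CX(N,\CQ)/[\CX(N,\CQ')]\xrightarrow{\ \simeq\ }\CX(G,\CF)/[\CX(G,\CF')].
\]
\end{lem}

\begin{proof}
The functor is well defined because induction is transitive. Put $\CG=\CF|_N\setminus\{Q\}$. This is a family in $N$, as $Q$ is normal in $N$ and maximal in $\CF$. Note that $\CQ\cap\CG=\CQ'$ and $\CF'|_N\subseteq\CG$.

Let $U,V\in\CX(N,\CQ)$. There is a natural decomposition $\Res_N\Ind V=V\oplus V'$, where $V'=k[G\setminus N]\otimes_{kN}V$. If $V$ is induced from $Q$, then the Mackey formula writes $V'$ as a sum of modules induced from subgroups $N\cap gQg^{-1}$ with $g\notin N$. These subgroups lie in $\CG$. Passing to summands, we get $V'\in\CX(N,\CG)$ in general.

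\emph{Fullness.} By adjunction,
\[
\Hom_{kG}(\Ind U,\Ind V)\cong\Hom_{kN}(U,V)\oplus\Hom_{kN}(U,V'),
\]
and the first summand corresponds to the image of $\Ind$. By \ref{R:mackey}, a morphism $U\to V'$ factors through some $Z\in\CX(N,\CQ')$. Its adjoint then factors through $\Ind Z\in\CX(G,\CF')$.

\emph{Faithfulness.} Let $f\colon U\to V$ be such that $\Ind f$ factors through $Y\in\CX(G,\CF')$. Since $f$ is a direct summand of $\Res_N\Ind f$, it factors through $\Res_NY\in\CX(N,\CG)$. By \ref{R:mackey} it factors through an object of $\CX(N,\CQ')$.

\emph{Density.} In the target category, every object is a summand of a module induced from $Q$, and hence of an object in the image. The functor is fully faithful and idempotents split in its source, so its essential image is closed under summands.
\end{proof}

\subsection{Endomorphism algebras of finite global dimension}
\label{subsec:iyama}

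For $Q=N$ the following is due to Iyama \cite{Iyama}. His construction is canonical, and so it respects the action of a larger group. We estimate the global dimension as in Ringel \cite{Ringel}.

\begin{lem}\label{lem:iyama}
Let $Q$ be a normal subgroup of a finite group $N$. Every $kN$-module $M$ is a direct summand of a $kN$-module $X$ for which $\End_{kQ}(X)$ has finite global dimension.
\end{lem}

\begin{proof}
Put $M_0=M$ and $M_{i+1}=J_iM_i$, where $J_i$ is the radical of $\End_{kQ}(M_i)$. If $M_i$ is a $kN$-module, then $N$ acts on $\End_{kQ}(M_i)$ by conjugation and preserves $J_i$, so $M_{i+1}$ is a $kN$-submodule. Each $J_i$ is nilpotent, so $M_s=0$ for some $s$. Set $X=\bigoplus_{i<s}M_i$.

For the rest of the proof we work in $\rmod kQ$. For an indecomposable summand $Y$ of $X$, let $S_Y$ be the simple top of the projective right $\End(X)$-module $\Hom(X,Y)$. Define the \emph{level} of $Y$ to be the largest $i$ with $Y\in\add M_i$. We show by induction on $i$ that $S_Y$ has projective dimension at most $i+1$ when $Y$ has level $i$.

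Let $Y'\subseteq Y$ be the sum of the images of all radical morphisms $M_i\to Y$. If we write $Y=eM_i$ for an idempotent $e\in\End(M_i)$, then $Y'=eM_{i+1}$, which is a summand of $M_{i+1}$. Hence $Y'\in\add X$, and $Y'\neq Y$ by the maximality of $i$. The module
\[
\Delta=\Hom(X,Y)/\Hom(X,Y')
\]
therefore has projective dimension at most $1$ and maps onto $S_Y$.

Suppose $Z$ is an indecomposable summand of $X$ of level at least $i$. Then $Z$ is a quotient of a direct sum of copies of $M_i$, so every non-isomorphism $Z\to Y$ has image in $Y'$. Thus the kernel of $\Delta\to S_Y$ has no composition factor $S_Z$. This kernel is zero if $i=0$, and otherwise it has projective dimension at most $i$ by induction. The bound follows.
\end{proof}

\subsection{The \texorpdfstring{$K$}{K}-theory of exact categories}
\label{subsec:K}

We need the following properties of the groups $K_n$, for $n\geq0$, from \cite[\S\S2--5]{Quillen}.

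\begin{enumerate}[label=(K\arabic*)]
\item\label{K:add} \emph{Additivity.} The functor $K_n$ commutes with finite products and directed unions of exact categories. Isomorphic exact functors induce the same map. If $f'\to f\to f''$ is a sequence of exact functors that is a conflation at each object, then $K_n(f)=K_n(f')+K_n(f'')$.

\item\label{K:res} \emph{Resolution.} Let $\CR$ be an additive subcategory of an abelian category $\CA$, closed under extensions and kernels of epimorphisms. If every object of $\CA$ has a finite resolution by objects of $\CR$, then $K_n(\CR)\to K_n(\CA)$ is bijective.

\item\label{K:dev} \emph{D\'evissage.} Let $\CB$ be an additive subcategory of an abelian category $\CA$, closed under subobjects and quotients. If every object of $\CA$ has a finite filtration with factors in $\CB$, then $K_n(\CB)\to K_n(\CA)$ is bijective.

\item\label{K:loc} \emph{Localisation.} A Serre subcategory $\CS$ of an abelian category $\CA$ gives an exact sequence
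\[
\cdots\to K_{n+1}(\CA/\CS)\to K_n(\CS)\to K_n(\CA)\to K_n(\CA/\CS)\to\cdots\to K_0(\CA/\CS)\to0 .
\]
\end{enumerate}

To treat fields that are not algebraically closed, we use $K$-groups with coefficients in division algebras.

\begin{defn}
Let $\CA$ be an exact category and let $D$ be a finite-dimensional division $k$-algebra. We write $\CA^D$ for the category of objects $A\in\CA$ equipped with a $k$-algebra homomorphism $D\to\End_\CA(A)$. It is an exact category, in which a sequence is a conflation when it is one in $\CA$. An exact functor $\CA\to\CB$ is a \emph{$K$-equivalence} if $K_n(\CA^D)\to K_n(\CB^D)$ is bijective for all $n$ and $D$.
\end{defn}

Note that $\CA^k=\CA$, and that $\CA^D$ is abelian if $\CA$ is.

\begin{lem}\label{lem:resolution}
Let $\CR$ be an additive subcategory of an abelian category $\CA$, closed under extensions and kernels of epimorphisms. Suppose that:
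\begin{enumerate}[\textup{(\roman*)}]
\item every object of $\CA$ is a quotient of an object of $\CR$; and
\item for some $s\geq2$, every exact sequence $0\to A\to R_{s-1}\to\cdots\to R_0$ with all $R_i\in\CR$ has $A\in\CR$.
\end{enumerate}
Then the inclusion $\CR\to\CA$ is a $K$-equivalence.
\end{lem}

\begin{proof}
The subcategory $\CR^D\subseteq\CA^D$ inherits the closure properties. For $B\in\CA^D$, an epimorphism $R\to B$ in $\CA$ with $R\in\CR$ gives an epimorphism $D\otimes_kR\to B$ in $\CA^D$. Repeating this and using (ii), we obtain a finite resolution of $B$ by objects of $\CR^D$. Now apply \ref{K:res}.
\end{proof}

\section{The index with respect to a subcategory of modules}
\label{sec:index}

In this section we transfer the index and its error term from \cite{JS} to module categories. The arguments are standard ones about functor categories.

\begin{setup}\label{setup:index}
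Let $\Lambda$ be an algebra and put $\CC=\rmod\Lambda$. Suppose $\CX\subseteq\CT$ are contravariantly finite, additive subcategories of $\CC$, with $\Lambda\in\CT$.
\end{setup}

\begin{defn}
The \emph{index of $M\in\CC$ with respect to $\CT$} is its class $\ind_\CT(M)$ in $K_0(\CC,\BE_\CT)$.
\end{defn}

The following is the counterpart of \cite[Thm.~A]{JS}.

\begin{prop}\label{prop:theta}
The functor $\yo_\CT\colon(\CC,\BE_\CT)\to\rmod\CT$ is a $K$-equivalence. Let
\[
\theta_\CT\colon K_0(\rmod\CT)\xrightarrow{\ \cong\ }K_0(\CC,\BE_\CT)
\]
be the inverse of $K_0(\yo_\CT)$. Then every exact sequence $0\to A\to B\xrightarrow{\beta}C\to0$ in $\CC$ satisfies
\[
\ind_\CT(A)-\ind_\CT(B)+\ind_\CT(C)=\theta_\CT\big([\Cok\yo_\CT(\beta)]\big).
\]
\end{prop}

\begin{proof}
Write $\yo=\yo_\CT$. Evaluation at $\Lambda$ is an exact functor $e\colon\rmod\CT\to\CC$ with $e\yo\cong\mathrm{id}$. The natural map $\Hom(F,\yo M)\to\Hom_\Lambda(eF,M)$ is bijective for representable $F$ by Yoneda's Lemma, and hence for all $F$ by taking a presentation. So $\yo$ is a fully faithful right adjoint of $e$. Its essential image $\CR$ consists of the functors $F$ for which the unit $F\to\yo eF$ is invertible.

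Since $\yo e$ is left exact, the Five Lemma shows that $\CR$ is closed under kernels and extensions. It contains the representable functors. Thus Lemma~\ref{lem:resolution} applies with $s=2$. As $\Lambda\in\CT$, a sequence in $\CC$ lies in $\BE_\CT$ if and only if its image under $\yo$ is short exact. So $\yo\colon(\CC,\BE_\CT)\to\CR$ is an equivalence of exact categories, which proves the first claim. The formula follows from the exact sequence $0\to\yo A\to\yo B\to\yo C\to\Cok\yo(\beta)\to0$.
\end{proof}

To compare $\CT$ with $\CX$, consider the Serre subcategory
\[
\CS(\CT,\CX)\coloneqq\{\,F\in\rmod\CT\mid F|_\CX=0\,\}.
\]

\begin{prop}\label{prop:localisation}
Put $\CS=\CS(\CT,\CX)$.
\begin{enumerate}[\textup{(\roman*)}]
\item Composition with $\CT\to\CT/[\CX]$ identifies $\rmod(\CT/[\CX])$ with $\CS$.
\item For each division algebra $D$, inclusion and restriction induce a long exact sequence
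\[
\cdots\to K_{n+1}\big((\rmod\CX)^D\big)\to K_n(\CS^D)\to K_n\big((\rmod\CT)^D\big)\to K_n\big((\rmod\CX)^D\big)\to\cdots,
\]
which ends in a surjection onto $K_0((\rmod\CX)^D)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A presentation over $\CT$ of a functor $F\in\CS$ induces a presentation over $\CT/[\CX]$. Conversely, if $X\to T$ is a right $\CX$-approximation, then $(\CT/[\CX])(-,T)$ is the cokernel of $\CT(-,X)\to\CT(-,T)$, and so it lies in $\CS$. Hence so does every cokernel of a morphism between such functors.

(ii) Restriction is exact and sends $\CT(-,T)$ to $\yo_\CX(T)$, so it gives an exact functor $r\colon\rmod\CT\to\rmod\CX$. By Yoneda's Lemma, it has a left adjoint $\ell$ that sends the cokernel of $\CX(-,f)$ to the cokernel of $\CT(-,f)$. The unit $\mathrm{id}\to r\ell$ is invertible. The adjunction is $k$-linear, so it passes to objects with a $D$-action. Therefore $(\rmod\CT)^D\to(\rmod\CX)^D$ is an exact functor with a fully faithful left adjoint. Such a functor identifies its target with the quotient of its source by its kernel, by the dual of \cite[Sec.~III.2, Prop.~5]{Gabriel}. The kernel is $\CS^D$, so \ref{K:loc} applies.
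\end{proof}

\begin{rem}\label{rem:kernel}
Suppose $\Lambda\in\CX$. Since $r\yo_\CT=\yo_\CX$, the two propositions give an exact sequence
\[
K_0(\CS(\CT,\CX))\xrightarrow{\ \theta_\CT\ }K_0(\CC,\BE_\CT)\xrightarrow{\ \pi\ }K_0(\CC,\BE_\CX)\to0,
\]
where $\pi(\ind_\CT(M))=\ind_\CX(M)$. This is the counterpart of \cite[Prop.~4.4]{JS}.
\end{rem}

\section{Understanding \texorpdfstring{$a(G,H)$}{a(G,H)}}
\label{sec:understanding}

Subsection~\ref{subsec:cellular} gives a condition under which the first map of Remark~\ref{rem:kernel} is injective. We verify it for group algebras in Subsections~\ref{subsec:normal} and~\ref{subsec:general}, which proves Theorems~\ref{thmx:free} and~\ref{thmx:higher}. Theorem~\ref{thmx:criterion} and its consequences are in Subsection~\ref{subsec:brauer}.

\subsection{Cellular categories and injectivity of the error term}
\label{subsec:cellular}

For a finite-dimensional division $k$-algebra $D$, let $\CV_D$ be the category of finite-dimensional right $D$-vector spaces. Let $\CA$ be an exact category. Evaluation at $D$ identifies the category of $k$-linear functors $\CV_D\to\CA$ with $\CA^D$. All these functors are exact, since $\CV_D$ is semisimple. The conflations of $\CA^D$ correspond to the sequences of functors that are conflations at each object.

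Let $\BD$ be the small preadditive category with one object for each isomorphism class of such $D$, and with
\[
\BD(D,D')\coloneqq K_0\big((\CV_{D'})^D\big).
\]
Its composition is induced by composition of functors, which is exact in each variable. In the same way, $\CA$ defines a right $\BD$-module, that is, a contravariant additive functor from $\BD$ to abelian groups:
\[
h\CA\colon D\mapsto K_0(\CA^D).
\]

By a \emph{theory} we mean one of the assignments $T(\CA)=K_n(\CA^C)$, where $n\geq0$ and $C\in\BD$. By \ref{K:add}, there are biadditive pairings
\[
h\CA(D)\times T(\CV_D)\to T(\CA),\qquad([f],w)\mapsto T(f)(w).
\]
Taking $\CA=\CV_{D'}$ makes $D\mapsto T(\CV_D)$ a left $\BD$-module, which we also call $T$. The pairings are compatible with composition of functors, so they induce a homomorphism
\[
\alpha_{\CA,T}\colon h\CA\otimes_\BD T\to T(\CA),
\]
which is natural in $\CA$.

Tensor products and flatness over $\BD$ behave as they do over a ring; see \cite{Mitchell}. In particular, representable modules are flat, and flatness is preserved by direct sums and directed colimits. If $0\to h'\to h\to h''\to0$ is exact and $h''$ is flat, then the sequence stays exact after tensoring with any left module, and $h'$ is flat if and only if $h$ is flat.

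\begin{defn}\label{def:cellular}
An exact category $\CA$ is \emph{cellular} if $h\CA$ is flat and $\alpha_{\CA,T}$ is bijective for every theory $T$.
\end{defn}

\begin{rem}\label{rem:closed}
If $k$ is algebraically closed, then $\BD$ has the single object $k$, with endomorphism ring $\BZ$. In this case $\CA$ is cellular if and only if $K_0(\CA)$ is torsion-free and $K_0(\CA)\otimes_\BZ K_n(k)\to K_n(\CA)$ is bijective for all $n$.
\end{rem}

\begin{lem}\label{lem:cellular}
The following hold.
\begin{enumerate}[\textup{(\roman*)}]
\item If there is a $K$-equivalence $\CA\to\CB$, then $\CA$ is cellular if and only if $\CB$ is cellular.
\item An exact category that is a directed union of cellular, extension-closed, additive subcategories is cellular.
\item For any algebra $E$, the abelian category $\rmod E$ is cellular.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A $K$-equivalence induces an isomorphism for every theory, and in particular an isomorphism $h\CA\to h\CB$. The claim follows from the naturality of $\alpha$.

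(ii) If $\CA=\bigcup_i\CA_i$, then $\CA^C=\bigcup_i\CA_i^C$. By \ref{K:add}, the module $h\CA$ is the directed colimit of the flat modules $h\CA_i$, and $\alpha_{\CA,T}$ is the directed colimit of the isomorphisms $\alpha_{\CA_i,T}$.

(iii) The module $h\CV_D=\BD(-,D)$ is representable, and $\alpha_{\CV_D,T}$ is the canonical isomorphism $\BD(-,D)\otimes_\BD T\cong T(\CV_D)$. So $\CV_D$ is cellular. By \ref{K:add}, so is any finite product of such categories. This includes $\rmod(E/J)$, where $J$ is the radical of $E$. The radical filtration of an $E$-module is preserved by all endomorphisms, so \ref{K:dev} shows that $\rmod(E/J)\to\rmod E$ is a $K$-equivalence. Now use (i).
\end{proof}

The next result lets us pass both from a category of functors to a Serre subcategory and in the opposite direction. Our induction will use each direction once.

\begin{prop}\label{prop:two-of-three}
In the situation of Setup~\ref{setup:index}, suppose that $\rmod\CX$ is cellular. Then the sequence
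\[
0\to K_0(\CS(\CT,\CX))\to K_0(\rmod\CT)\to K_0(\rmod\CX)\to0
\]
is exact. Moreover, $\CS(\CT,\CX)$ is cellular if and only if $\rmod\CT$ is cellular.
\end{prop}

\begin{proof}
Write $\CS=\CS(\CT,\CX)$, $\CA=\rmod\CT$ and $\CB=\rmod\CX$. For each theory $T$ we have a commutative diagram
\[
\begin{tikzcd}
0\arrow{r}&h\CS\otimes_\BD T\arrow{r}\arrow{d}{\alpha_{\CS,T}}&h\CA\otimes_\BD T\arrow{r}\arrow{d}{\alpha_{\CA,T}}&h\CB\otimes_\BD T\arrow{r}\arrow{d}{\alpha_{\CB,T}}[swap]{\cong}&0\\
0\arrow{r}&T(\CS)\arrow{r}&T(\CA)\arrow{r}&T(\CB)\arrow{r}&0 .
\end{tikzcd}
\]
We claim that its rows are exact.

By Proposition~\ref{prop:localisation}(ii), the morphism $h\CA\to h\CB$ is surjective. It remains so after tensoring with $T$, and the right-hand square shows that $T(\CA)\to T(\CB)$ is surjective. This holds for every theory. Hence all the connecting maps in Proposition~\ref{prop:localisation}(ii) vanish, and the lower row is exact for every $T$. The case $T=K_0$ is the first assertion.

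The lower rows for the theories with $n=0$ say that $0\to h\CS\to h\CA\to h\CB\to0$ is exact. Since $h\CB$ is flat, the upper row is exact too, and $h\CS$ is flat if and only if $h\CA$ is flat. Finally, the Snake Lemma shows that $\alpha_{\CS,T}$ is bijective if and only if $\alpha_{\CA,T}$ is bijective.
\end{proof}

\subsection{The index with respect to a normal subgroup}
\label{subsec:normal}

Normal subgroups are the main setting of the work of Lam, Reiner and Wigner cited in Section~\ref{sec:intro}. We claim no novelty for the statements about $K_0$ in this subsection. It is the statement about all the $K$-groups that allows us to go further.

\begin{setup}\label{setup:normal}
Suppose $k$ has characteristic $p>0$. Let $Q$ be a normal $p$-subgroup of a finite group $N$, and let $\CQ$ be the family of all subgroups of $Q$. Put $\CC=\rmod kN$ and $\CT=\CX(N,\CQ)$.
\end{setup}

Thus $\BE_\CT$ consists of the $Q$-split sequences and $K_0(\CC,\BE_\CT)=a(N,Q)$. Every exact sequence of $k[N/Q]$-modules is $Q$-split. Applying \ref{R:artin} to $N/Q$ and inflating, we therefore obtain integers $m>0$ and $c_L$ such that, for all $M\in\CC$,
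\begin{equation}\label{eqn:artin}
m[M]=\sum_Lc_L\,\big[k[N/L]\otimes_kM\big]\quad\text{in }a(N,Q).
\end{equation}
Here $L$ runs over subgroups with $Q\leq L\leq N$ for which $L/Q$ is a cyclic $p'$-group.

For $X\in\CC$, put
\[
\CC_X\coloneqq\{\,M\in\CC\mid\Res_QM\in\add\Res_QX\,\}.
\]
This is an extension-closed, additive subcategory of $(\CC,\BE_\CT)$, and we give it the induced exact structure.

\begin{lem}\label{lem:finite-piece}
Suppose $A=\End_{kQ}(X)$ has finite global dimension. Then there are an algebra $E$ and a fully faithful $K$-equivalence $\Phi\colon\CC_X\to\rmod E$. Moreover, every projective $E$-module is isomorphic to $\Phi Y$ for some $Y\in\CC_X\cap\CT$.
\end{lem}

\begin{proof}
The group $N/Q$ acts on $A$ by ${}^ga=gag^{-1}$. Consider the right $A$-modules $W$ equipped with a $k$-linear left action of $N/Q$, such that $g(wa)=(gw)\,{}^ga$ for all $g$, $w$ and $a$. They form the category $\rmod E$, where $E$ is the skew group algebra of $N/Q$ over $A^{\mathrm{op}}$.

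Let $\CR\subseteq\rmod E$ consist of the modules that are projective over $A$. It is closed under extensions and kernels of epimorphisms. It contains the projective $E$-modules, since $E$ is free over $A$. As $A$ has finite global dimension, Lemma~\ref{lem:resolution} shows that $\CR\to\rmod E$ is a $K$-equivalence.

Define $\Phi\colon\CC_X\to\CR$ and $\Psi\colon\CR\to\CC_X$ by
\begin{align*}
\Phi M&=\Hom_{kQ}(X,M), & (gf)(x)&=gf(g^{-1}x),\\
\Psi W&=W\otimes_AX, & g(w\otimes x)&=gw\otimes gx .
\end{align*}
If we retain only the actions of $Q$ and $A$, these are the usual inverse equivalences between $\add\Res_QX$ and the projective right $A$-modules. The unit $w\mapsto(x\mapsto w\otimes x)$ and the counit $f\otimes x\mapsto f(x)$ commute with the action of $N$. Hence $\Phi$ and $\Psi$ are inverse equivalences. They match $Q$-split exact sequences with exact sequences that split over $A$, and every short exact sequence in $\CR$ splits over $A$. So $\Phi\colon\CC_X\to\CR$ is an equivalence of exact categories, and the first claim follows.

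Any projective $E$-module has the form $\Phi Y$ with $Y\in\CC_X$. Since $Q$ is normal, the restriction of $\Ind_Q^N\Res_QY$ to $Q$ is a direct sum of copies of $\Res_QY$. Thus the counit $\Ind_Q^N\Res_QY\to Y$ is a $Q$-split epimorphism in $\CC_X$. Its image under $\Phi$ is an epimorphism onto a projective module. Hence the counit splits, and $Y\in\CT$.
\end{proof}

\begin{prop}\label{prop:normal}
The category $\rmod\CT$ is cellular, the homomorphism $\dim_\CT$ is injective, and the group $K_0(\rmod\CT)$ is free.
\end{prop}

\begin{proof}
Consider the subcategories $\CC_X$ for which $\End_{kQ}(X)$ has finite global dimension. By Lemma~\ref{lem:iyama} their union is $\CC$. The same lemma, applied to $X\oplus X'$, shows that the union is directed. By Lemmas~\ref{lem:finite-piece} and~\ref{lem:cellular}, each of these subcategories is cellular, and hence so is $(\CC,\BE_\CT)$. Proposition~\ref{prop:theta} now shows that $\rmod\CT$ is cellular.

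By Proposition~\ref{prop:theta}, an element of $\Ker\dim_\CT$ has the form $[\yo_\CT M]-[\yo_\CT M']$, where
\[
\dim_k\Hom_{kN}(Y,M)=\dim_k\Hom_{kN}(Y,M')\quad\text{for all }Y\in\CT .
\]
Choose $X$ as above with $M,M'\in\CC_X$. By Lemma~\ref{lem:finite-piece}, the spaces $\Hom_E(P,\Phi M)$ and $\Hom_E(P,\Phi M')$ have the same dimension for every projective $E$-module $P$. So $\Phi M$ and $\Phi M'$ have the same composition factors. Since $K_0(\Phi)$ is injective, we get $[M]=[M']$ in $K_0(\CC_X)$, and therefore $[\yo_\CT M]=[\yo_\CT M']$. Thus $\dim_\CT$ is injective. In particular, $a(N,Q)\cong K_0(\rmod\CT)$ is torsion-free.

The modules $k[N/L]$ in \eqref{eqn:artin} lie in $\CT$ by \ref{R:sylow}. Hence, by \ref{R:tensor}, reading the right-hand side of \eqref{eqn:artin} in $a(N)$ defines a homomorphism $a(N,Q)\to a(N)$. Its composite with the projection to $a(N,Q)$ is multiplication by $m$, which is injective. So $a(N,Q)$ embeds in the free abelian group $a(N)$, and is therefore free.
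\end{proof}

\subsection{The index with respect to an arbitrary subgroup}
\label{subsec:general}

We return to Setup~\ref{setup:group}, and extend Proposition~\ref{prop:normal} to all families.

\begin{thm}\label{thm:main}
Let $\CT=\CX(G,\CF)$. The category $\rmod\CT$ is cellular, the homomorphism $\dim_\CT$ is injective, and the group $K_0(\rmod\CT)$ is free.
\end{thm}

\begin{proof}
We use induction on the number of members of $\CF$, for all finite groups at once. If $\CF=\varnothing$, then $\rmod\CT=0$. Otherwise, choose a maximal member $Q$ of $\CF$, and let $\CF'$, $N$, $\CQ$ and $\CQ'$ be as in Lemma~\ref{lem:green}. Put
\[
\CX=\CX(G,\CF'),\qquad\CT_N=\CX(N,\CQ),\qquad\CX_N=\CX(N,\CQ'),
\]
and write $\CS=\CS(\CT,\CX)$ and $\CS_N=\CS(\CT_N,\CX_N)$. By \ref{R:approx}, both $\CX\subseteq\CT$ and $\CX_N\subseteq\CT_N$ satisfy Setup~\ref{setup:index}. The families $\CF'$ and $\CQ'$ are proper subsets of $\CF$, so the theorem holds for $\CX$ and for $\CX_N$.

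\underline{Step 1}: the normaliser. The category $\rmod\CX_N$ is cellular by induction, and $\rmod\CT_N$ is cellular by Proposition~\ref{prop:normal}. By Proposition~\ref{prop:two-of-three}, the category $\CS_N$ is cellular and
\begin{equation}\label{eqn:local-injection}
K_0(\CS_N)\to K_0(\rmod\CT_N)\quad\text{is injective.}
\end{equation}
The target is free by Proposition~\ref{prop:normal}, so $K_0(\CS_N)$ is free.

\underline{Step 2}: passage to $G$. By Lemma~\ref{lem:green} and Proposition~\ref{prop:localisation}(i), there is an equivalence of abelian categories
\begin{equation}\label{eqn:green-functors}
\CS\xrightarrow{\ \simeq\ }\CS_N,\qquad F\mapsto F\circ\Ind_N^G .
\end{equation}
Hence $\CS$ is cellular. As $\rmod\CX$ is cellular by induction, Proposition~\ref{prop:two-of-three} shows that $\rmod\CT$ is cellular and that
\begin{equation}\label{eqn:ses}
0\to K_0(\CS)\to K_0(\rmod\CT)\to K_0(\rmod\CX)\to0
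\end{equation}
is exact. The outer groups are free. So \eqref{eqn:ses} splits and $K_0(\rmod\CT)$ is free.

\underline{Step 3}: dimensions. Suppose $\dim_\CT(\xi)=0$. The image of $\xi$ in $K_0(\rmod\CX)$ is annihilated by $\dim_\CX$, so it vanishes by induction. Thus $\xi$ is the image of some $\sigma\in K_0(\CS)$. Let $\eta\in K_0(\rmod\CT_N)$ be the image of $\sigma$ under \eqref{eqn:green-functors} and \eqref{eqn:local-injection}. For $V\in\CT_N$ we have
\[
\dim_{\CT_N}(\eta)(V)=\dim_\CT(\xi)(\Ind_N^GV)=0 .
\]
Hence $\eta=0$ by Proposition~\ref{prop:normal}. By \eqref{eqn:local-injection} we get $\sigma=0$, and so $\xi=0$.
\end{proof}

In view of \eqref{eqn:H-to-F}, Theorems~\ref{thmx:free} and~\ref{thmx:higher} are the case $\CF=\CF_H$ of the next two results. For a $p$-subgroup $Q$, we write $\CF_{<Q}$ for the family in $N_G(Q)$ of proper subgroups of $Q$.

\begin{thm}\label{thm:free}
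The abelian group $a(G,\CF)$ is free. Furthermore, there is an isomorphism of abelian groups
\[
a(G,\CF)\cong\bigoplus_Q\Ker\Big(a\big(N_G(Q),Q\big)\to a\big(N_G(Q),\CF_{<Q}\big)\Big),
\]
where $Q$ runs over the members of $\CF$ up to conjugacy.
\end{thm}

\begin{proof}
We have $a(G,\CF)\cong K_0(\rmod\CX(G,\CF))$, by Proposition~\ref{prop:theta} if $\CF\neq\varnothing$ and by convention otherwise. This group is free by Theorem~\ref{thm:main}. In the notation of its proof, Proposition~\ref{prop:two-of-three} and Remark~\ref{rem:kernel} identify $K_0(\CS)\cong K_0(\CS_N)$ with the summand indexed by $Q$. The decomposition now follows by induction from the split sequence \eqref{eqn:ses}.
\end{proof}

\begin{thm}\label{thm:higher}
If $k$ is algebraically closed and $\CF\neq\varnothing$, then for all $n\geq0$ we have
\[
K_n(\rmod kG,\BE_{\CX(G,\CF)})\cong a(G,\CF)\otimes_\BZ K_n(k).
\]
\end{thm}

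\begin{proof}
This exact category is cellular by Theorem~\ref{thm:main}, Proposition~\ref{prop:theta} and Lemma~\ref{lem:cellular}(i). Now apply Remark~\ref{rem:closed}.
\end{proof}

\subsection{Connection to Brauer characters and the Cartan map}
\label{subsec:brauer}

We keep Setup~\ref{setup:group}. Call $L\leq G$ an \emph{$\CF$-test subgroup} if it has a normal Sylow $p$-subgroup $Q\in\CF$ with $L/Q$ cyclic. When $\CF$ consists of the trivial subgroup, these are the cyclic $p'$-subgroups, on which Brauer characters are evaluated. Theorem~\ref{thmx:criterion} is the case $\CF=\CF_H$ of the following.

\begin{thm}\label{thm:criterion}
For $M,M'\in\rmod kG$, the following are equivalent.
\begin{enumerate}[\textup{(\roman*)}]
\item $[M]=[M']$ in $a(G,\CF)$.
\item $X\otimes_kM\cong X\otimes_kM'$ for all $X\in\CX(G,\CF)$.
\item $\dim_k\Hom_{kG}(X,M)=\dim_k\Hom_{kG}(X,M')$ for all $X\in\CX(G,\CF)$.
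\item $\Res_LM\cong\Res_LM'$ for all $\CF$-test subgroups $L$.
\end{enumerate}
\end{thm}

\begin{proof}
All four conditions hold if $\CF$ is empty, so assume that it is not.

(i)$\implies$(ii): By \ref{R:tensor}, tensoring with $X$ induces a homomorphism $a(G,\CF)\to a(G)$. Modules with the same class in $a(G)$ are isomorphic by the Krull--Schmidt Theorem.

(ii)$\implies$(iii): We have $\Hom_{kG}(X,M)\cong(X^*\otimes_kM)^G$ and $X^*\in\CX(G,\CF)$.

(iii)$\implies$(i): This follows from Proposition~\ref{prop:theta} and the injectivity in Theorem~\ref{thm:main}.

(i)$\implies$(iv): By \ref{R:sylow}, restriction induces a homomorphism $a(G,\CF)\to a(L)$.

(iv)$\implies$(iii): Put $d(X)=\dim_k\Hom_{kG}(X,M)-\dim_k\Hom_{kG}(X,M')$, and adopt the notation of Lemma~\ref{lem:green}. By induction on the size of the family, $d$ vanishes on $\CX(G,\CF')$. Each subgroup $L$ in \eqref{eqn:artin} is an $\CF$-test subgroup, and $k[N/L]\otimes_k\Res_NM\cong\Ind_L^N\Res_LM$. Hence (iv) gives $m[\Res_NM]=m[\Res_NM']$ in $a(N,Q)$. For $V\in\CX(N,\CQ)$, the function $\dim_k\Hom_{kN}(V,-)$ induces a homomorphism $a(N,Q)\to\BZ$. By adjunction, it follows that $d(\Ind_N^GV)=0$.

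Now let $X\in\CX(G,\CF)$. By Lemma~\ref{lem:green} and the Krull--Schmidt Theorem, there are $V\in\CX(N,\CQ)$ and $Z,Z'\in\CX(G,\CF')$ with $X\oplus Z\cong\Ind_N^GV\oplus Z'$. Therefore $d(X)=0$.
\end{proof}

\begin{cor}\label{cor:restriction}
If $G$ is a $p$-group, then restriction $a(G,H)\to a(H)$ is injective for every subgroup $H$.
\end{cor}

\begin{proof}
Every $\CF_H$-test subgroup is conjugate to a subgroup of $H$. Hence two modules with isomorphic restrictions to $H$ satisfy Theorem~\ref{thm:criterion}(iv).
\end{proof}

For $H=1$ the next result is a classical theorem of Brauer.

\begin{cor}\label{cor:cartan}
For every $H\leq G$, the cokernel of the Cartan map to $a(G,H)$ is annihilated by the order of a Sylow $p$-subgroup of $G$.
\end{cor}

\begin{proof}
The cokernel is a $p$-group, because the Cartan map becomes bijective after inverting $p$; see \cite{Dress75}, \cite{DK}. The image is an ideal by \ref{R:tensor}. So it is enough to show that the image contains $|G|\,[k]$.

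Let $\CG$ be the set of subgroups of $G$ whose Sylow $p$-subgroups lie in $\CF_H$. It is closed under conjugation and taking subgroups. The cokernel of the mark homomorphism of the Burnside ring is annihilated by $|G|$; see \cite[Sec.~5.4]{Benson}. Thus there are finite $G$-sets $S$ and $S'$ such that $|S^L|-|(S')^L|$ equals $|G|$ for $L\in\CG$, and equals $0$ for all other subgroups $L$. We may assume that $S$ and $S'$ have no orbit type in common. Then $|S^L|\neq|(S')^L|$ whenever $L$ is maximal among the stabilisers of points of $S\sqcup S'$. So all these stabilisers lie in $\CG$, and $kS$ and $kS'$ are $H$-projective by \ref{R:sylow}.

Every subgroup of an $\CF_H$-test subgroup $L$ lies in $\CG$. Hence, as an $L$-set, $S$ is isomorphic to the disjoint union of $S'$ and $|G|$ fixed points. Theorem~\ref{thm:criterion} now gives $[kS]-[kS']=|G|\,[k]$ in $a(G,H)$.
\end{proof}

Relative Grothendieck rings can also be formed from lattices; see Gustafson \cite{Gustafson}. Our last remark shows that Theorem~\ref{thmx:free} does not extend to that setting, even for a central subgroup.

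\begin{rem}\label{rem:lattices}
Let $\CO=\BZ_2[\sqrt{-1}]$, with field of fractions $F$ and normalised valuation $v$. Let $G$ be the quaternion group of order $8$ and let $H=\langle z\rangle$ be its centre. Then $\Gamma=\CO G/(1+z)$ is an $\CO$-order in $M_2(F)$, and its only simple module is $\mathbb{F}_2$.

Every short exact sequence of $\Gamma$-lattices is $H$-split. In the other direction, $M\mapsto\{x\in M\mid zx=-x\}$ sends $H$-split sequences of $\CO G$-lattices to exact sequences of $\Gamma$-lattices, and it fixes $\Gamma$-lattices. So the Grothendieck group of $\Gamma$-lattices is a direct summand of the relative Grothendieck group of $\CO G$-lattices. By \ref{K:res}, this summand is the Grothendieck group $G_0(\Gamma)$ of all finitely generated $\Gamma$-modules.

Applying \ref{K:loc} to the modules of finite length gives an exact sequence
\[
F^\times\xrightarrow{\ \partial\ }\BZ\to G_0(\Gamma).
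\]
For a full $\Gamma$-lattice $W\subseteq F^2$ and $0\neq c\in\CO$, the integer $\partial(c)$ is, up to sign, the length of $W/cW$. This length is $2v(c)$. Thus the class of the simple module has order $2$ in $G_0(\Gamma)$, and the relative Grothendieck group of $\CO G$-lattices has torsion.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Auslander} M.~Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London, 1971.

\bibitem{AS} M.~Auslander and {\O}.~Solberg, \emph{Relative homology and representation theory I}, Comm. Algebra \textbf{21} (1993), 2995--3031.

\bibitem{Benson} D.~J.~Benson, \emph{Representations and cohomology I}, Cambridge Stud. Adv. Math. 30, Cambridge University Press, 1991.

\bibitem{BP} D.~J.~Benson and R.~A.~Parker, \emph{The Green ring of a finite group}, J. Algebra \textbf{87} (1984), 290--331.

\bibitem{Conlon} S.~B.~Conlon, \emph{Decompositions induced from the Burnside algebra}, J. Algebra \textbf{10} (1968), 102--122.

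\bibitem{Dress69} A.~Dress, \emph{On relative Grothendieck rings}, Bull. Amer. Math. Soc. \textbf{75} (1969), 955--958.

\bibitem{Dress75} A.~Dress, \emph{On relative Grothendieck rings}, in: Representations of algebras (Ottawa, 1974), Lecture Notes in Math. 488, Springer, 1975, 79--131.

\bibitem{DK} A.~Dress and A.~O.~Kuku, \emph{The Cartan map for equivariant higher algebraic $K$-groups}, Comm. Algebra \textbf{9} (1981), 727--746.

\bibitem{FJS} F.~Fedele, P.~J{\o}rgensen and A.~Shah, \emph{The index with respect to a contravariantly finite subcategory}, preprint, 2024.

\bibitem{Gabriel} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{Green62} J.~A.~Green, \emph{The modular representation algebra of a finite group}, Illinois J. Math. \textbf{6} (1962), 607--619.

\bibitem{Green72} J.~A.~Green, \emph{Relative module categories for finite groups}, J. Pure Appl. Algebra \textbf{2} (1972), 371--393.

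\bibitem{Gustafson} W.~H.~Gustafson, \emph{Integral relative Grothendieck rings}, J. Algebra \textbf{22} (1972), 461--479.

\bibitem{Iyama} O.~Iyama, \emph{Finiteness of representation dimension}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1011--1014.

\bibitem{JS} P.~J{\o}rgensen and A.~Shah, \emph{The index with respect to a rigid subcategory of a triangulated category}, arXiv preprint, January 2022.

\bibitem{LR69a} T.~Y.~Lam and I.~Reiner, \emph{Relative Grothendieck groups}, J. Algebra \textbf{11} (1969), 213--242.

\bibitem{LR69b} T.~Y.~Lam and I.~Reiner, \emph{Reduction theorems for relative Grothendieck rings}, Trans. Amer. Math. Soc. \textbf{142} (1969), 421--435.

\bibitem{LR69c} T.~Y.~Lam and I.~Reiner, \emph{Finite generation of Grothendieck rings relative to cyclic subgroups}, Proc. Amer. Math. Soc. \textbf{23} (1969), 481--489.

\bibitem{LR70} T.~Y.~Lam and I.~Reiner, \emph{Restriction maps on relative Grothendieck rings}, J. Algebra \textbf{14} (1970), 260--298.

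\bibitem{LRW} T.~Y.~Lam, I.~Reiner and D.~Wigner, \emph{Restrictions of representations over fields of characteristic $p$}, in: Representation theory of finite groups and related topics, Proc. Sympos. Pure Math. 21, Amer. Math. Soc., 1971.

\bibitem{Mitchell} B.~Mitchell, \emph{Rings with several objects}, Adv. Math. \textbf{8} (1972), 1--161.

\bibitem{OS} Y.~Ogawa and A.~Shah, \emph{A resolution theorem for extriangulated categories with applications to the index}, J. Algebra \textbf{658} (2024), 450--485.

\bibitem{PPPP} A.~Padrol, Y.~Palu, V.~Pilaud and P.-G.~Plamondon, \emph{Associahedra for finite-type cluster algebras and minimal relations between $\mathbf{g}$-vectors}, Proc. Lond. Math. Soc. \textbf{127} (2023), 513--588.

\bibitem{Quillen} D.~Quillen, \emph{Higher algebraic $K$-theory I}, in: Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Ringel} C.~M.~Ringel, \emph{Iyama's finiteness theorem via strongly quasi-hereditary algebras}, J. Pure Appl. Algebra \textbf{214} (2010), 1687--1692.

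\bibitem{Sherman} C.~Sherman, \emph{On the homotopy fiber of the map $BQ\mathcal{A}^{\oplus}\to BQ\mathcal{A}$ (after M.~Auslander)}, in: Algebraic $K$-theory and algebraic number theory, Contemp. Math. 83, Amer. Math. Soc., 1989.

\end{thebibliography}

\end{document}
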